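# Sorting Prices by Inventory: A Short Proof for Single-leg Revenue Management with Limited Demand Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Simchi-Levi, and Teo showed that the optimal competitive ratio for single-leg revenue management can be attained by a public price which rises stochastically as inventory falls. We give a short proof. Start with a random fixed price, keep the distribution of the price each customer sees, and reassign the lowest prices to the sample paths with the most inventory. Revenue is unchanged, prices are monotone by construction, and one induction shows that the policy never oversells. For stochastic valuations this gives the exact ratio in polynomial time, where the original construction needed exponential time or lost $\varepsilon$. We also show that the original Valuation Tracking policies present each customer with the same price distribution as the fixed price, which proves their guarantees in a few lines.

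*Key words:* online algorithms, competitive ratio, dynamic pricing, convex order

## 1. Introduction

A firm has a fixed stock of one item and sells it to customers who arrive one at a time. It knows which prices it may charge, but it has no forecast of demand. A low price risks wasting stock and undercharging, while a high price risks selling nothing.

Ball and Queyranne (2009) found the best worst-case guarantee when the firm sees each customer's willingness to pay before deciding. Ma, Simchi-Levi, and Teo (2018), hereafter MST, showed that the same guarantee is possible when the price must be posted first, using a policy which raises prices as stock runs down. This paper gives a simpler proof of their result.

### 1.1. The Pricing Model

The firm has $k$ units and a price set $\mathcal P=\{r_1,\dots,r_m\}$, where $0=r_0<r_1<\dots<r_m<r_{m+1}=\infty$. Define
$$q_j=1-\frac{r_{j-1}}{r_j},\qquad q=\sum_{j=1}^m q_j .$$

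Customers $t=1,\dots,T$ have independent valuations $V_t\in\mathcal P\cup\{0\}$. Their distributions and $T$ are fixed in advance but unknown to the firm. Valuations are *deterministic* if every distribution is a point mass. In *public* pricing, the firm posts $P_t\in\mathcal P\cup\{\infty\}$ and then learns the distribution of $V_t$ and the purchase decision. In *personalized* pricing, it learns the distribution first.

Let $X_t=\mathbf 1\{P_t\le V_t\}$ indicate a sale and let $S_t=X_1+\dots+X_t$. The firm must post $\infty$ when $S_{t-1}=k$. Let $\mathsf{OPT}$ be the sum of the $k$ largest valuations, padded with zeros if $T<k$. A policy is *$c$-competitive* if $\mathbb E\sum_tP_tX_t\ge c\,\mathbb E[\mathsf{OPT}]$ on every instance.

### 1.2. Outline of Results

**Theorem 1.** *For every $k$ and $\mathcal P$, there is an online public pricing policy with the following properties on every instance.*

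- **(a)** *Its expected revenue equals $\mathbb E[\mathsf{OPT}]/q$.*
- **(b)** *Given the valuation distributions revealed so far, its price distribution depends only on the remaining inventory. Let $k_1<k_2$ be inventory levels which have positive probability when customer $t$ arrives. Every price it can post at $k_1$ is at least every price it can post at $k_2$. For deterministic valuations, the resulting stochastic dominance is strict.*
- **(c)** *It uses $O(km)$ arithmetic operations and one random draw per customer.*

*No online policy is $c$-competitive for $c>1/q$, even with personalized pricing and deterministic valuations.*

We prove this in **Section 3**. MST reach their version through five theorems and ten lemmas. They analyze a unit-by-unit Valuation Tracking procedure, average it over histories, derive monotonicity from a log-concavity inequality, and approximate the averaged policy by sampling. Their policy for stochastic valuations either takes exponential time or is $(1/q-\varepsilon)$-competitive, so Theorem 1 is also stronger. As in MST, strictness concerns deterministic valuations.

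Part (a) alone already has a short proof, because a random fixed price satisfies it (MST, Proposition 2). That policy ignores inventory, which is why MST develop Valuation Tracking separately. Our contribution is to obtain the whole theorem from the fixed price through one inequality, Lemma 2.

In **Section 4** we prove the guarantees for MST's own policies (their Theorems 1, 2, and 4) by comparison with the same fixed price. Parts (b) and (c) take the place of their Theorems 3 and 5. **Section 5** gives two extensions. No result from the literature is assumed, and routine arguments are in the E-Companion.

## 2. Literature Review

The ratio $1/q$ and the instances showing it is tight are due to Ball and Queyranne (2009). The price distribution $(q_j/q)$ is the price-skimming distribution of Eren and Maglaras (2010). Three lines of work are closest to our argument.

**Sorting vs. static and correlated prices.** Sun et al. (2024) also prove that a random fixed price is optimal, for both revenue and welfare. Nekouyan et al. (2025) obtain the optimal ratio with increasing prices driven by one random seed. Their objective is welfare, under which undercharging a buyer costs nothing.

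**Sorting vs. the magician's problem.** Serving first the sample paths with the most inventory is the rule of Alaei (2011), in a setting where the only decision is whether to make an offer. Jiang, Ma, and Zhang (2022) proved that this rule is optimal there; see also Ma (2024, Section 2.1). Our policy applies Alaei's rule at all prices simultaneously, and Lemma 2 is a multi-price relative of that optimality result.

**Sorting vs. classical couplings.** Arranging two random variables in opposite orders is known to minimize their sum in convex order (see Müller and Stoyan 2002). Lemma 2 carries this comparison through time, using the fact that sales are integers. Keeping a count on two consecutive integers, as happens in Section 3.3, is familiar from systematic sampling (Madow 1949).

## 3. An Algorithm for Public Pricing and Stochastic Valuations

Under public pricing, $V_t$ is independent of $(S_{t-1},P_t)$. This gives the fact which we use throughout.

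**Observation.** *The quantities $\mathbb E[X_t]$ and $\mathbb E[P_tX_t]$ depend on the policy only through the marginal distribution of $P_t$.*

### 3.1. The Fixed Price, and why it is not Enough

Let $\Theta$ equal $r_j$ with probability $q_j/q$, independently of the valuations. The *fixed-price policy* posts $\Theta$ until it sells out. We write $\tilde P_t$ and $\tilde S_t$ for its prices and sales. The next lemma is MST's Proposition 2, which we reprove.

**Lemma 1.** *The fixed-price policy has expected revenue $\mathbb E[\mathsf{OPT}]/q$.*

*Proof.* For $v\in\mathcal P\cup\{0\}$,
$$\mathbb E\big[\Theta\,\mathbf 1\{\Theta\le v\}\big]=\frac1q\sum_{j\ge1:\,r_j\le v}(r_j-r_{j-1})=\frac vq. \tag{1}$$
Fix the valuations and let $W_1,\dots,W_k$ be the $k$ largest. The revenue is $\sum_i\Theta\,\mathbf 1\{\Theta\le W_i\}$, whose mean is $\sum_iW_i/q$. ∎

One might try to make this policy react to inventory by redrawing $\Theta$ conditional on the sales so far. That moves prices in the wrong direction, since many sales indicate a low $\Theta$.

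For example, take $k=2$ and $\mathcal P=\{1,2,4\}$, so that $\Theta$ has probabilities $\frac12,\frac14,\frac14$. If $V_1=1$, the second customer sees the prices in the third column below.

| Units left | Probability | Fixed price | Sorted price |
|---|---|---|---|
| 2 | 1/2 | 2 or 4 | 1 |
| 1 | 1/2 | 1 | 2 or 4 |

Swapping the two entries, as in the last column, puts the prices in the right order without changing their marginal distribution. Our policy makes such a rearrangement at every step.

### 3.2. Sorting Procedure and Analysis

**The sorted policy.** Before customer $t$, compute
$$G_t(x)=\Pr[\tilde P_t\le x],\qquad H_t(s)=\Pr[S_{t-1}<s],$$
where $S_{t-1}$ is the sorted policy's own number of sales. If $s$ units have actually been sold:

1. Draw $U_t$ uniformly from $(H_t(s),H_t(s+1)]$.
2. Post the smallest $r\in\mathcal P\cup\{\infty\}$ with $G_t(r)\ge U_t$.

Both functions are determined recursively by the distributions of $V_1,\dots,V_{t-1}$, so the policy is online and public. We impose no capacity constraint on it, and will prove that it never needs one.

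The intervals in Step 1 partition $(0,1]$, and each is used with probability equal to its length. Hence $U_t$ is uniform on $(0,1]$. Almost surely, for all integers $a$ and all $x$,
$$S_{t-1}<a\iff U_t\le H_t(a),\qquad\quad P_t\le x\iff U_t\le G_t(x). \tag{2}$$
Thus $P_t$ has the same distribution as $\tilde P_t$. Moreover, the events $\{S_{t-1}<a\}$ and $\{P_t\le x\}$ are *nested*, meaning that one contains the other.

**Lemma 2.** *For all $t$ and all integers $a$, we have $\mathbb E(S_t-a)^+\le\mathbb E(\tilde S_t-a)^+$.*

*Proof.* We induct on $t$, starting from $S_0=\tilde S_0=0$. For an integer $s$ and $x\in\{0,1\}$,
$$(s+x-a)^+=\max\big\{(s-a)^+,\ (s+1-a)^++x-1\big\}. \tag{3}$$
The first term attains the maximum unless $x=1$ and $s\ge a$. The second attains it unless $x=0$ and $s<a$.

Condition on $V_t=v$. This does not change the joint distribution of past sales and current price under either policy, and each policy sells with probability $G_t(v)$.

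For the sorted policy, the events $\{X_t=1\}=\{P_t\le v\}$ and $\{S_{t-1}<a\}$ are nested, so one of the two exceptions has probability zero. A single term of (3) therefore attains the maximum almost surely, and
$$\mathbb E\big[(S_t-a)^+\mid V_t=v\big]=\max\big\{\mathbb E(S_{t-1}-a)^+,\ \mathbb E(S_{t-1}+1-a)^++G_t(v)-1\big\}.$$
For the fixed-price policy, (3) gives
$$\mathbb E\big[(\tilde S_t-a)^+\mid V_t=v\big]\ge\max\big\{\mathbb E(\tilde S_{t-1}-a)^+,\ \mathbb E(\tilde S_{t-1}+1-a)^++G_t(v)-1\big\}.$$
Apply the induction hypothesis at $a$ and $a-1$, and average over $v$. ∎

*Proof of Theorem 1(a).* Since $\tilde S_t\le k$, Lemma 2 with $a=k$ shows that $S_t\le k$ almost surely. With $a=k-1$ it gives
$$1-H_t(k)=\Pr[S_{t-1}=k]\le\Pr[\tilde S_{t-1}=k]=1-G_t(r_m).$$
By (2), the policy therefore posts $\infty$ when it is sold out. Its expected revenue is $\mathbb E[\mathsf{OPT}]/q$ by the Observation and Lemma 1. ∎

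### 3.3. Structural Properties

*Proof of Theorem 1(b).* Less inventory means a later interval in Step 1, and the price is nondecreasing in $U_t$. This proves everything except strictness.

Let the valuations be deterministic, so that $\{X_t=1\}$ and $\{S_{t-1}<a\}$ are nested. If $S_{t-1}$ is supported on $\{a-1,a\}$, then $S_t$ is supported on $\{a-1,a\}$ or on $\{a,a+1\}$. Thus sales are always supported on two consecutive integers.

Suppose both values of $S_{t-1}$ have positive probability, so that $\mathbb E[S_{t-1}]$ is not an integer. The two conditional price distributions have ordered supports. If they were equal, then $P_t$, and hence $\tilde P_t$, would be constant. In that case either the fixed-price policy is surely sold out or $\Theta$ is constant, and either way $\tilde S_{t-1}$ is a constant integer. This is a contradiction, since the Observation gives $\mathbb E[\tilde S_{t-1}]=\mathbb E[S_{t-1}]$. ∎

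Part (c) follows by updating $G_t$ and $H_t$ after each customer; the formulas are in EC.1. The standard upper bound is in EC.2.

## 4. Valuation Tracking Revisited

MST's Algorithm 1 observes each realized valuation after posting its price. Every unit has a *level*, initially 0. Customer $t$ is assigned to a unit of minimum level $\ell$, sold or not, with ties broken by index. If that unit is sold, the price is $\infty$. Otherwise the unit is offered at a fresh draw of $\Theta$ conditioned on $\Theta>\ell$. In both cases its level becomes $\max\{\ell,V_t\}$.

For stochastic valuations, their policy $\mathsf{Exp}$ draws its price from the distribution of Algorithm 1's price, conditional on Algorithm 1 having the current inventory. Their Algorithm 1′ is the special case of deterministic valuations.

**Theorem 2.** *Under Algorithm 1, Algorithm 1′, and $\mathsf{Exp}$, each $P_t$ has the same distribution as $\tilde P_t$. Hence all three have expected revenue $\mathbb E[\mathsf{OPT}]/q$.*

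*Proof.* Consider Algorithm 1 and fix the valuations, which fixes all assignments and levels. An unsold unit whose level moves from $\ell$ to $\ell'$ stays unsold with probability $\Pr[\Theta>\ell']/\Pr[\Theta>\ell]$. These factors telescope, so a unit at level $\ell$ is unsold with probability $\Pr[\Theta>\ell]$. Therefore, if $\ell$ is the minimum level, $P_t$ is distributed like the variable which equals $\Theta$ when $\Theta>\ell$ and $\infty$ otherwise.

That variable is $\tilde P_t$. Indeed, while some level is below a price $r$, a customer reduces the number of such levels by one exactly when her valuation is at least $r$. So $\ell<r$ if and only if fewer than $k$ earlier customers would pay $r$, that is, if and only if the fixed price $r$ has not sold out. Averaging over the valuations proves the claim for Algorithm 1.

For $\mathsf{Exp}$ we use, as MST do, the standard argument for memoryless policies (Derman and Strauch 1966). If $S_{t-1}$ has the same distribution under $\mathsf{Exp}$ and Algorithm 1, then so does $(S_{t-1},P_t)$ by definition. So does $S_t$, by the independence of $V_t$. The claim follows by induction, and the revenues follow from the Observation and Lemma 1. ∎

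## 5. Extensions

### 5.1. An Interval of Prices

Let $\mathcal P=[1,R]$ and $q=1+\ln R$. Give $\Theta$ mass $1/q$ at 1 and density $1/(qr)$ on $(1,R]$. For $v\in[1,R]$, the left side of (1) is $1/q+(v-1)/q=v/q$. The smallest price in Step 2 exists because $G_t$ is right-continuous. The proofs of Theorem 1(a), Theorem 1(b), and Theorem 2 then apply unchanged.

### 5.2. Always Making an Offer

MST also give a variant which never posts $\infty$ while it has stock. To obtain one here, write $U_t=H_t(s)+\xi_t\,(H_t(s+1)-H_t(s))$ with $\xi_t$ uniform on $(0,1]$. Step 2 then defines a price $g_t(s,\xi_t)$ for every $s$, and this price is nondecreasing in $s$.

The *capped policy* uses the same functions $g_t$. It posts $\min\{g_t(s,\xi_t),r_m\}$ when it has itself sold $s<k$ units. Its price is still stochastically monotone in inventory, although capping can remove strictness.

**Proposition 1.** *The capped policy earns at least as much in expectation as the sorted policy.*

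The proof is in EC.3.

## 6. Conclusion

The fixed price, Valuation Tracking, and the sorted policy all show each customer the same price distribution, which is why they earn the same revenue. They differ in how they pair prices with inventory levels.

The proof of Lemma 2 applies with any feasible public policy having these price distributions in place of the fixed price. Taking $a=k-1$ shows that sorting minimizes the probability of being sold out among all such policies, at every time. We have not tested whether this improves on the empirical performance which MST report for their personalized policy.

## E-Companion

### EC.1. Proof of Theorem 1(c)

Let $d_{t,j}=\Pr[V_t\ge r_j]$, and let $A_t(s,j)=\Pr[\tilde S_t=s,\ \Theta=r_j]$ for $s<k$. Initially $A_0(0,j)=q_j/q$ and all other entries are zero. For $0\le s<k$,
$$A_t(s,j)=(1-d_{t,j})A_{t-1}(s,j)+d_{t,j}A_{t-1}(s-1,j).$$
We obtain $G_{t+1}$ from $\Pr[\tilde P_{t+1}=r_j]=\sum_{s<k}A_t(s,j)$.

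By (2), the probability $B_t(s,j)=\Pr[S_{t-1}=s,\ P_t=r_j]$ is the length of
$$(H_t(s),H_t(s+1)]\cap(G_t(r_{j-1}),G_t(r_j)].$$
For $0\le s<k$ we have $H_1(s+1)=1$ and
$$H_{t+1}(s+1)=H_t(s+1)-\sum_{j=1}^m d_{t,j}B_t(s,j),$$
while $H_t(0)=0$ and $H_t(k+1)=1$ always.

These updates take $O(km)$ operations. For rational data, each step multiplies a common denominator of all entries by a common denominator of the $d_{t,j}$, so bit lengths also stay polynomial. ∎

### EC.2. Proof of the Upper Bound in Theorem 1

We use the instances of Ball and Queyranne (2009). Send $k$ customers of valuation $r_1$, then $k$ of valuation $r_2$, and so on up to $r_m$. Let $x_j$ be the expected sales of a $c$-competitive policy in block $j$. The sequence could end after any block, so $\sum_{i\le j}r_ix_i\ge ckr_j$ for every $j$. Multiplying by $1/r_j-1/r_{j+1}$ and summing over $j$ gives
$$k\ge\sum_{i=1}^m x_i\ge ck\sum_{j=1}^m\Big(1-\frac{r_j}{r_{j+1}}\Big)=ck\,(q_2+\dots+q_m+1)=ckq.$$
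Hence $c\le1/q$. ∎

### EC.3. Proof of Proposition 1

Run both policies with the same $V_t$ and $\xi_t$. Let $D$ and $\Delta$ be the capped policy's leads in sales and revenue. We show by induction that $D\ge0$ and $\Delta\ge r_mD$.

Since $D\ge0$, the capped policy's price $P'_t$ is at least $\min\{P_t,r_m\}$. There are three cases in which a sale occurs.

- If both policies sell, then $P'_t\ge P_t$. So $D$ is unchanged and $\Delta$ does not fall.
- If only the capped policy sells, then $P'_t<P_t$, which forces $P'_t=r_m$. So $D$ rises by 1 and $\Delta$ by $r_m$.
- If only the sorted policy sells, then $D\ge1$ beforehand, since equal sales counts would have given equal prices. So $D$ falls by 1 and $\Delta$ by at most $r_m$.

Both inequalities are preserved, so $\Delta\ge0$ at the end. ∎
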